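\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CK}{C_{\mathcal{K}}}
\newcommand{\PSL}{\operatorname{PSL}_2(\R)}
\newcommand{\PGL}{\operatorname{PGL}_2(\R)}
\newcommand{\SL}{\operatorname{SL}_2(\R)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}

\title{\bf The exotic representation on plane convex bodies:\\
a short proof via segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

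\begin{document}
\maketitle

\begin{abstract}
In \cite{FLX}, Fillastre, Long and Xu described the geometry of an
irreducible action of $\PSL$ on the infinite-dimensional hyperbolic space,
built from the mixed area of symmetric plane convex bodies. We give a short
proof of their main theorem. Pairing a function with a segment evaluates it
at a point, and it follows that flattening the plane makes every function
converge to a multiple of a segment. This yields at once the irreducibility,
the minimal invariant convex set and the convex hull of the ellipses. The
same pairing determines the isometry group of this convex set. It is $\PGL$,
which contains the group $\PSL$ stated in \cite{FLX} with index two.
\end{abstract}

\tableofcontents

\section{Introduction}

A continuous isometric action of $\PSL$ on the infinite-dimensional real
hyperbolic space $\HH^\infty$ is called \emph{exotic} when it is
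irreducible, that is, when it has no fixed point at infinity and no proper
invariant hyperbolic subspace. Delzant and Py \cite{DP} found a
one-parameter family of such actions. Monod and Py \cite{MP} extended the
construction to $\Isom(\HH^n)$, classified the actions, and showed that each
is cocompact on a minimal invariant convex set.

One member of the family can be seen in plane geometry. Debin and Fillastre
\cite{DF} used the mixed area to embed spaces of convex bodies in
$\HH^\infty$, and they record Monod's observation that the planar case gives
an exotic action. Fillastre, Long and Xu \cite{FLX} studied this action in
detail. The purpose of this article is to prove their main results by a
shorter and more elementary route.

Here is the construction. Let $V$ be the space of functions
$h\colon\R^2\to\R$ with $h(\lambda x)=|\lambda|h(x)$ for all $\lambda\in\R$,
whose restriction $h(\theta)=h(\cos\theta,\sin\theta)$ to the unit circle is
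continuous and of Sobolev class $H^1$. Set
\[
\A(h,k)=\frac1\pi\int_0^\pi(hk-h'k')\,d\theta,\qquad
\A(h)=\A(h,h),\qquad m(h)=\A(h,\one),
\]
where $\one(x)=|x|$. Thus $m(h)$ is the mean of $h$ on the circle. The form
$\A$ is Lorentzian, and
\[
\HH^\infty=\{h\in V\mid \A(h)=1,\ m(h)>0\},\qquad \cosh d(h,k)=\A(h,k).
\]
A matrix $g\in\GL_2(\R)$ acts on $V$ by $(\rho(g)h)(x)=h(g^\intercal x)$,
and $-I$ acts trivially. The support functions of the symmetric convex
bodies of area $\pi$ form a subset $\CK$ of $\HH^\infty$. Those of the
ellipses form the $\SL$-orbit of $\one$, which is parametrised by the upper
half-plane:
\[
\iota\colon\HH^2\to\HH^\infty,\qquad \iota(g(i))=\rho(g)\one\quad(g\in\SL).
\]

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{FLX}}]\label{thm:main}
With this notation, the following statements hold.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item\label{T1} The map $\iota$ is a smooth embedding onto a minimal surface
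of constant curvature $-\frac83$ (Proposition~\ref{prop:surface}).
\item\label{T2} The representation $\rho\colon\PSL\to\Isom(\HH^\infty)$ is
continuous and irreducible, and it is the unique one for which $\iota$ is
equivariant (Corollary~\ref{cor:irreducible}).
\item\label{T3} For all $z,w\in\HH^2$ (Proposition~\ref{prop:qi}),
\[
\Big|d(\iota(z),\iota(w))-\tfrac12 d_{\HH^2}(z,w)\Big|\le\log2 .
\]
\item\label{T4} The set $\CK$ is the smallest non-empty closed convex
$\PSL$-invariant subset of $\HH^\infty$, and equals the closed convex hull of
$\iota(\HH^2)$ (Proposition~\ref{prop:hull}). The representation $\rho$
identifies $\PGL$ with $\Isom(\CK)$, and $\PSL$ with the subgroup preserving
the orientation of $\iota(\HH^2)$ (Proposition~\ref{prop:isom}). The group
$\PSL$ acts properly and cocompactly on $\CK$
(Proposition~\ref{prop:cocompact}).
\end{enumerate}
\end{theorem}

Point \ref{T4} includes a necessary correction. In \cite{FLX}, the whole
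group $\Isom(\CK)$ is stated to be isomorphic to $\PSL$. However, reflections
of the plane also act isometrically on $\CK$, and $\PGL$ is not isomorphic to
the simple group $\PSL$. The statement above agrees with
\cite[Proposition 4.4]{MP}, since $\PGL\simeq\Isom(\HH^2)$.

The second theorem of \cite{FLX} takes only a few more lines, so we include
it. Let $\Gamma$ be the boundary at infinity of $\iota(\HH^2)$.

\begin{theorem}[{\cite[Theorem 1.2]{FLX}}]\label{thm:second}
The following statements also hold.
\begin{enumerate}[label=(T\arabic*),start=5,itemsep=0pt]
\item The hyperbolic subspace spanned by $n+1$ distinct points of
$\iota(\HH^2)$ has dimension $n$ (Proposition~\ref{prop:independent}).
\item For the visual distance, $\Gamma$ has Hausdorff dimension $2$
(Proposition~\ref{prop:limit}).
\item The space $\CK/\PSL$ is homeomorphic to the oriented Banach--Mazur
compactum in dimension $2$ (Proposition~\ref{prop:cocompact}).
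\end{enumerate}
\end{theorem}

The proofs in \cite{FLX} start from the disc, which is the fixed point of the
rotations. We start from the segments. One integration shows that pairing $h$
with a segment evaluates $h$ at a point (Lemma~\ref{lem:evaluation}). This is
a form of Tutaj's reproducing property \cite{Tut1,Tut2}. It implies that
convergence in $V$ amounts to uniform convergence together with convergence
of $\A$. Consequently, for every $h\in V$,
\[
h(x_1,\varepsilon x_2)\longrightarrow h(1,0)\,|x_1|
\quad\text{in $V$ as }\varepsilon\to0 .
\]
So a closed invariant convex cone that contains one function with a positive
value contains all the segments, hence all the symmetric convex bodies
(Proposition~\ref{prop:cone}). Applied to a linear subspace, this is
irreducibility. Applied to the cone over a convex set, it gives both
descriptions of $\CK$.

We use only elementary analysis and differential geometry, the standard
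models of hyperbolic space, and three textbook facts on convex sets stated in
\S\ref{sec:bodies}. Section~\ref{sec:comparison} compares the argument with
the earlier ones and says which steps are borrowed.

\section{Hyperbolic model and segments}

In this section we prove the evaluation formula and deduce from it all the
topological facts that will be needed.

\subsection{Space of even functions}

In terms of the Fourier series $h(\theta)=\sum_n c_ne^{2in\theta}$, we have
$m(h)=c_0$ and $\A(h)=\sum_n(1-4n^2)|c_n|^2$. Hence
\begin{equation}\label{eq:norm}
\|h\|^2:=2m(h)^2-\A(h)=\sum_{n\in\mathbb Z}|1-4n^2|\,|c_n|^2
\end{equation}
defines a Hilbert norm equivalent to the $H^1$-norm, and
$|\A(h,k)|\le\|h\|\|k\|$. For this norm, $\A$ is the standard Lorentzian form
on $V=\R\one\oplus\ker m$, and $\HH^\infty$ is the usual hyperboloid model
(see \cite{DSU}). Its Riemannian metric is $-\A$. The geodesic segment between
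two points consists of their non-negative combinations that lie in
$\HH^\infty$.

The distance $d$ induces the norm topology on $\HH^\infty$. Indeed, $\A$ is
continuous, and conversely one can substitute $m(h)=\cosh d(h,\one)$ and
$\A(h-k)=2-2\cosh d(h,k)$ in the expression \eqref{eq:norm} for $\|h-k\|^2$.

For $v\in\R^2$, let $s_v(x)=|\langle v,x\rangle|$ be the support function of
the segment $[-v,v]$. Let $J$ be the rotation by $\pi/2$, and $(e_1,e_2)$ the
standard basis.

\begin{lemma}\label{lem:evaluation}
For all $h\in V$ and $v,w\in\R^2$,
\begin{equation}\label{eq:evaluation}
\A(h,s_v)=\frac2\pi\,h(Jv),\qquad\text{and in particular}\qquad
\A(s_v,s_w)=\frac2\pi\,|\det(v,w)|.
\end{equation}
The functions $s_v$ span a dense subspace of $V$.
\end{lemma}

\begin{proof}
After rotating and scaling, we may take $v=e_2$. Then
$s_v(\theta)=\sin\theta$ on $[0,\pi]$, and
\[
\pi\A(h,s_v)=\int_0^\pi(h\sin\theta-h'\cos\theta)\,d\theta
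=\big[-h\cos\theta\big]_0^\pi=2h(Je_2).
\]
If $k$ is orthogonal to all the $s_v$ for the Hilbert product, then
$\A(2m(k)\one-k,s_v)=0$ for all $v$. So $k=2m(k)\one$ by
\eqref{eq:evaluation}. Taking means gives $m(k)=0$, hence $k=0$.
\end{proof}

\begin{lemma}\label{lem:convergence}
Let $h_n,h\in V$. Then $h_n\to h$ in $V$ if and only if $h_n\to h$ uniformly
on the circle and $\A(h_n)\to\A(h)$.
\end{lemma}

\begin{proof}
The conditions are necessary, because $\A$ is continuous and
\eqref{eq:evaluation} bounds the uniform norm by a multiple of $\|\cdot\|$.
Suppose that they hold. Then $(h_n)$ is bounded in $V$ by \eqref{eq:norm}. We
have $\A(h_n,k)\to\A(h,k)$ for $k=s_v$ by \eqref{eq:evaluation}, hence for all
$k\in V$ by density. Taking $k=h$ gives $\A(h_n-h)\to0$. As
$m(h_n-h)\to0$, we conclude by \eqref{eq:norm}.
\end{proof}

\subsection{Cone of symmetric convex bodies}\label{sec:bodies}

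Let $\overline\K$ be the set of non-empty compact convex sets
$K=-K\subset\R^2$, with the Hausdorff distance, and let
$h_K(x)=\max_{p\in K}\langle p,x\rangle$. We use the following classical
facts; see \cite[\S\S1.7--1.8]{Sch}, and \cite[Proposition 2.4.2]{Gro} for the
area formula.
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item\label{C1} The map $K\mapsto h_K$ is a bijection from $\overline\K$ onto
the set $P$ of seminorms on $\R^2$. It carries the Hausdorff distance to the
uniform distance on the circle.
\item\label{C2} The area is continuous on $\overline\K$, and
$\area(K)=\pi\A(h_K)$.
\item\label{C3} Closed bounded subsets of $\overline\K$ are compact
(Blaschke's selection theorem).
\end{enumerate}
Seminorms are Lipschitz, and a pointwise limit of seminorms is a seminorm. So
$P$ is a closed convex cone in $V$. It is invariant, with
$\rho(g)h_K=h_{gK}$. By \ref{C2}, we have $\CK=P\cap\HH^\infty$, and the
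isotropic vectors of $P$ are exactly the $s_v$.

\begin{lemma}\label{lem:bodies}
The map $K\mapsto h_K$ is a homeomorphism from $\overline\K$ onto
$P\subset V$. Finite sums of functions $s_v$ are dense in $P$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:convergence} combined with \ref{C1} and
\ref{C2}. Any $K\in\overline\K$ is a limit of convex hulls of finite symmetric
subsets, so it remains to treat a symmetric polygon $K$, with edge vectors
$\pm2v_1,\dots,\pm2v_r$. Along $\partial K$, the linear form
$\langle\cdot,x\rangle$ rises from $-h_K(x)$ to $h_K(x)$ and falls back.
Computing its total variation edge by edge gives
$4h_K(x)=4\sum_js_{v_j}(x)$.
\end{proof}

\section{The exotic representation via segments}

We now prove Theorems~\ref{thm:main} and~\ref{thm:second}. From here on,
\emph{invariant} means invariant under $\rho(\SL)$.

\subsection{The linear action}

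Each $\rho(g)$ is a bounded operator on $V$: on the circle, it composes with a
diffeomorphism and multiplies by a smooth function.

\begin{lemma}\label{lem:action}
For $g\in\GL_2(\R)$ and $h,k\in V$,
\begin{equation}\label{eq:invariance}
\A(\rho(g)h,\rho(g)k)=|\det g|\,\A(h,k).
\end{equation}
The map $g\mapsto\rho(g)h$ is continuous, and
\begin{equation}\label{eq:flatten}
\rho(\diag(1,\varepsilon))h\longrightarrow h(e_1)\,s_{e_1}
\quad\text{in $V$ as }\varepsilon\to0^+ .
\end{equation}
\end{lemma}

\begin{proof}
For $k=s_v$, the identity \eqref{eq:invariance} follows from
\eqref{eq:evaluation}, since $\rho(g)s_v=s_{gv}$ and
$g^\intercal Jg=(\det g)J$. It extends to all $k$ by density.

Let invertible matrices $g_n$ converge to $g$, where $g$ is either invertible
or equal to $\diag(1,0)$. Then $h\circ g_n^\intercal\to h\circ g^\intercal$
uniformly on the circle, and
\[
\A(h\circ g_n^\intercal)=|\det g_n|\,\A(h)\longrightarrow
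|\det g|\,\A(h)=\A(h\circ g^\intercal).
\]
For $g=\diag(1,0)$, the last equality holds because
$h\circ g^\intercal=h(e_1)s_{e_1}$ is isotropic. Lemma~\ref{lem:convergence}
gives both remaining assertions.
\end{proof}

If $|\det g|=1$, then $\rho(g)$ preserves the hyperboloid $\{\A=1\}$. It
preserves the sheet $\HH^\infty$ because $\rho(g)\one$ has positive mean. We
thus have a continuous isometric action of
$\PGL=\{g\mid\det g=\pm1\}/\{\pm I\}$ on $\HH^\infty$.

\begin{proposition}\label{prop:cone}
Let $Q\subset V$ be a closed invariant convex cone. If some $h\in Q$ takes a
positive value, then $P\subset Q$.
\end{proposition}

\begin{proof}
After a rotation, $h(e_1)>0$. For $\varepsilon>0$, the operator
\[
\rho(\diag(1,\varepsilon))
=\varepsilon^{1/2}\rho\big(\diag(\varepsilon^{-1/2},\varepsilon^{1/2})\big)
\]
preserves $Q$, so $s_{e_1}\in Q$ by \eqref{eq:flatten}. Rotating and scaling,
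we see that $Q$ contains every $s_v$. It therefore contains $P$, by
Lemma~\ref{lem:bodies}.
\end{proof}

\begin{corollary}\label{cor:irreducible}
The only closed invariant subspaces of $V$ are $0$ and $V$, and \ref{T2}
holds.
\end{corollary}

\begin{proof}
A non-zero closed invariant subspace contains a function with a positive
value. So it contains all the $s_v$, and equals $V$ by
Lemma~\ref{lem:evaluation}. A fixed point at infinity, or a proper invariant
hyperbolic subspace, would give a closed invariant subspace other than $0$ and
$V$. Hence the action is irreducible.

The map $\iota$ is equivariant by definition, so its image spans a dense
subspace. A point of $\HH^\infty$ is therefore determined by its distances to
the points of $\iota(\HH^2)$. Thus an isometry fixing $\iota(\HH^2)$ pointwise
is trivial, which gives the uniqueness of $\rho$.
\end{proof}

\subsection{The surface of ellipses}

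If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ and
$z=g(i)$, then $|g^\intercal x|=|(ai+b)x_1+(ci+d)x_2|$ and
$\operatorname{Im}z=|ci+d|^{-2}$. Hence
\begin{equation}\label{eq:iota}
\iota(z)(x)=\frac{|zx_1+x_2|}{\sqrt{\operatorname{Im}z}} .
\end{equation}

\begin{proposition}\label{prop:qi}
The estimate \ref{T3} holds.
\end{proposition}

\begin{proof}
By equivariance, we may take $w=i$ and $z=e^ti$ with $t=d_{\HH^2}(z,w)$. Put
$\delta=d(\iota(z),\one)$. Then $\cosh\delta$ is the mean of
$(e^t\cos^2\theta+e^{-t}\sin^2\theta)^{1/2}$, a function lying between
$e^{t/2}|\cos\theta|$ and $e^{t/2}$. So
$\frac2\pi e^{t/2}\le\cosh\delta\le e^{t/2}$. Since
$\frac12e^\delta\le\cosh\delta\le e^\delta$, we get
$-\log\frac\pi2\le\delta-\frac t2\le\log2$.
\end{proof}

\begin{proposition}\label{prop:surface}
The map $\iota$ is a smooth minimal embedding. The induced metric is
$\frac38g_{\HH^2}$, which has curvature $-\frac83$.
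\end{proposition}

\begin{proof}
By \eqref{eq:iota}, $\iota(z)(\theta)$ is a smooth function of $(z,\theta)$.
As the circle is compact, Taylor's formula shows that $\iota$ is smooth as a
map into the $C^1$ functions on the circle, hence into $V$. For small real
$a,b$,
\[
\iota(i+a+ib)(\theta)=1+\tfrac12(a\sin2\theta+b\cos2\theta)+O(a^2+b^2).
\]
The value of $-\A$ on the linear term is $\frac38(a^2+b^2)$. By equivariance,
$\iota$ is an immersion inducing $\frac38g_{\HH^2}$. It is injective because
only rotations fix $\one$ in $\SL$, and it is proper by \ref{T3}. So it is an
embedding.

The mean curvature vector of the surface at $\one$ lies in
$T_\one\HH^\infty=\ker m$. Rotations fix $\one$ and preserve the surface, so
they fix this vector. It is thus constant on the circle with mean zero, and it
vanishes. By equivariance, the mean curvature vanishes everywhere.
\end{proof}

\begin{proposition}\label{prop:independent}
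If $z_0,\dots,z_n\in\HH^2$ are distinct, then $\iota(z_0),\dots,\iota(z_n)$
are linearly independent. Hence they span a hyperbolic subspace of
dimension $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:iota} with $x=(-1,t)$, a linear relation takes the form
\[
\sum_jc_j\sqrt{(t-z_j)(t-\bar z_j)}=0\qquad(t\in\R).
\]
Continue it analytically along a loop that winds once around $z_k$ and around
none of the other $2n+1$ branch points. The $k$-th term changes sign and the
others do not. Subtracting the two relations gives $c_k=0$.
\end{proof}

\subsection{The minimal convex set}

\begin{proposition}\label{prop:hull}
The set $\CK$ is the smallest non-empty closed convex invariant subset of
$\HH^\infty$, and it is the closed convex hull of $\iota(\HH^2)$. Moreover,
$P$ is the closure of $\R_{>0}\,\CK$.
\end{proposition}

\begin{proof}
The set $\CK=P\cap\HH^\infty$ is closed, convex and invariant. Let $C$ be any
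non-empty subset with these properties, and let $Q$ be the closure of
$\R_{>0}\,C$ in $V$. This is a closed invariant convex cone containing a
function of positive mean, so $P\subset Q$ by Proposition~\ref{prop:cone}.

We also have $Q\cap\HH^\infty=C$. Indeed, if $t_nh_n\to h\in\HH^\infty$ with
$t_n>0$ and $h_n\in C$, then $t_n^2=\A(t_nh_n)\to1$, so $h_n\to h$. Therefore
$\CK\subset C$. This applies to the closed convex hull of $\iota(\HH^2)$,
which is invariant and contained in $\CK$. Taking $C=\CK$ gives $Q=P$.
\end{proof}

\begin{proposition}\label{prop:isom}
The homomorphism $\rho\colon\PGL\to\Isom(\CK)$ is an isomorphism. It maps
$\PSL$ onto the subgroup preserving the orientation of $\iota(\HH^2)$.
\end{proposition}

\begin{proof}
Let $\varphi\in\Isom(\CK)$. We first extend it linearly. Let $\sigma$ be the
$\A$-reflection along $\varphi(\one)-\one$, which exchanges $\varphi(\one)$
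and $\one$ (take the identity if they are equal). The map $\sigma\varphi$
preserves $\A$ and fixes $\one$, so it preserves the Hilbert product given by
\eqref{eq:norm}. Since $\CK$ spans a dense subspace, $\sigma\varphi$ extends
to a linear isometry of $V$. Thus $\varphi$ extends to a bounded operator $T$
preserving $\A$.

By Proposition~\ref{prop:hull}, $T$ maps $P$ into itself. It sends isotropic
vectors to isotropic vectors, so $Ts_v=s_{f(v)}$ for a vector $f(v)$ defined
up to sign. By \eqref{eq:evaluation},
\begin{equation}\label{eq:det}
|\det(f(v),f(w))|=|\det(v,w)|\qquad(v,w\in\R^2).
\end{equation}
The matrix with columns $f(e_1),f(e_2)$ has determinant $\pm1$. Composing $T$
with an element of $\rho(\PGL)$, we may therefore assume $f(e_j)=\pm e_j$ for
$j=1,2$. Write $f(x,y)=(X,Y)$. Taking $w=e_1,e_2$ in \eqref{eq:det} gives
$X^2=x^2$ and $Y^2=y^2$. Composing with $\rho(\diag(1,-1))$ if necessary, we
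may also assume $f(1,1)=\pm(1,1)$. Then $(X-Y)^2=(x-y)^2$, so $XY=xy$ and
$(X,Y)=\pm(x,y)$. Now $T$ fixes every $s_v$, and is the identity by
Lemma~\ref{lem:evaluation}. This proves surjectivity.

If $\rho(g)$ is trivial on $\CK$, it is trivial on $P$. Then $gv=\pm v$ for
all $v$, so $g=\pm I$. Finally, \eqref{eq:iota} shows that
$\rho(\diag(1,-1))$ sends $\iota(z)$ to $\iota(-\bar z)$, and this reverses
the orientation.
\end{proof}

Let $\K\subset\overline\K$ be the set of bodies of positive area, and
$\K^\pi$ the set of those of area $\pi$. The \emph{oriented Banach--Mazur
compactum} in dimension $2$ is the quotient space $\K/\GL_2^+(\R)$.

\begin{proposition}\label{prop:cocompact}
The group $\PSL$ acts properly and cocompactly on $\CK$. The quotient is
Hausdorff, and is homeomorphic to $\K/\GL_2^+(\R)$.
\end{proposition}

\begin{proof}
Let $B$ be the ball of radius $R$ about $\one$. If $\rho(g)B$ meets $B$, then
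$d(\one,\rho(g)\one)\le2R$, so $d_{\HH^2}(i,g(i))\le4R+2\log2$ by \ref{T3}.
Such $g$ lie in a compact set $L_R\subset\PSL$. Hence the action is proper.

Identify $\CK$ with $\K^\pi$ by Lemma~\ref{lem:bodies}. Given $K\in\K^\pi$,
choose $u,v\in K$ maximising $\det(u,v)$. After applying an element of $\SL$,
we have $u=re_1$ and $v=re_2$ with $r>0$. Maximality and symmetry give
$K\subset[-r,r]^2$. The square with vertices $\pm u,\pm v$ lies in $K$, so
$2r^2\le\pi$. Every orbit therefore meets
\[
F=\{K\in\K^\pi\mid K\subset[-2,2]^2\},
\]
which is compact by \ref{C2} and \ref{C3}. When $B\supset F$, the set
$B\cap\CK$ lies in the compact set $\rho(L_R)F$. So $\CK$ is locally compact,
and its quotient by the proper action is Hausdorff.

The inclusion $\K^\pi\to\K$ and the rescaling
$K\mapsto\sqrt{\pi/\area(K)}\,K$ are continuous. They induce mutually inverse
maps between $\K^\pi/\PSL$ and $\K/\GL_2^+(\R)$.
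\end{proof}

\subsection{The limit set}

The map $h\mapsto h/m(h)$ identifies $\HH^\infty$, together with its boundary
at infinity, with the closed ball $\{m=1,\ \A\ge0\}$ in the norm topology.
This is the Klein model. The visual distance between two boundary points is
$D(p,q)=\sin(\alpha/2)$, where $\alpha$ is the angle they subtend at $\one$;
see \cite[\S3.5]{DSU}.

\begin{proposition}\label{prop:limit}
The set $\Gamma$ consists of the points $p_v=\frac\pi2s_v$ with $|v|=1$, and
$D(p_v,p_w)^2=\frac\pi4|\det(v,w)|$. Its Hausdorff dimension is $2$.
\end{proposition}

\begin{proof}
A point of $\Gamma$ is an isotropic vector of $P$ with mean $1$, so it is one
of the $p_v$. Conversely, \eqref{eq:flatten} with $h=\one$ gives
$p_{e_1}\in\Gamma$, and rotations give the others.

The unit tangent vector at $\one$ pointing to $p_v$ is $p_v-\one$. Hence
$\cos\alpha=1-\A(p_v,p_w)$, and \eqref{eq:evaluation} yields
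\[
D(p_v,p_w)^2=\tfrac12\A(p_v,p_w)=\tfrac\pi4|\det(v,w)|=\tfrac\pi4\sin\beta,
\]
where $\beta\in[0,\frac\pi2]$ is the angle between the lines $\R v$ and
$\R w$. So $D$ is bi-Lipschitz equivalent to $\sqrt\beta$. The circle of lines
has Hausdorff dimension $1$ for the distance $\beta$, and taking the square
root of a distance doubles the dimension.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}

\subsection{The steps that are removed}

One route to Theorem~\ref{thm:main} goes through \cite{DP,MP}. It constructs
the actions from principal series representations and their intertwining
operators, and one must then identify the model of convex bodies with a
member of that family. It covers all exotic representations, whereas our
argument concerns this model only and needs no such theory.

The direct proof in \cite{FLX} treats the assertions with separate tools.
\begin{itemize}[itemsep=2pt]
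\item The topology of $\CK$ is obtained there, as in \cite{DF}, from the
almost everywhere convergence of derivatives of support functions and from
Vitale's comparison of the $L^2$ and Hausdorff distances \cite{Vit}.
Lemma~\ref{lem:convergence} replaces both. It does not assume convexity, so it
also gives the continuity of $\rho$ and the limit \eqref{eq:flatten}.
\item Irreducibility is proved there by computing the commutant, using
orthogonal decompositions for an indefinite form, and excluding fixed points
at infinity separately. The minimality of $\CK$ uses a fixed point theorem for
the rotation group and a prior computation of the convex hull of the ellipses.
Proposition~\ref{prop:cone} replaces all these steps.
\item Properness and cocompactness are quoted there from the literature on
affine classes of convex bodies. Here they follow from \ref{T3} and from the
choice of an Auerbach basis, that is, a pair of maximal determinant.
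\end{itemize}

\subsection{The ideas that are borrowed}

For convex $h$, formula \eqref{eq:evaluation} is the classical expression of
the mixed area of a body and a segment as a width. Tutaj \cite{Tut1,Tut2}
built a Hilbert space from the perimeter and area of symmetric convex sets,
with the norm \eqref{eq:norm}, and showed that it has the reproducing kernel
$2-\frac\pi2\sin|\varphi-\psi|$. Lemma~\ref{lem:evaluation} is the Lorentzian
form of his result. Lemma~\ref{lem:convergence} is the Radon--Riesz argument
applied to this kernel, and the decomposition of a symmetric polygon into
segments is classical.

The limit \eqref{eq:flatten} is a linear version of the familiar convergence
to the attracting point of a hyperbolic isometry. For a general study of
hyperbolic representations through kernels on their limit sets, see Ruiz
Stolowicz \cite{RS} and the parallel work of Duchesne and Simon \cite{DS}. The
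solution of \eqref{eq:det} is an elementary case of the rigidity of maps that
preserve the area of parallelograms; compare \cite{Geh}.

Finally, we have kept the earlier arguments that were already short. The
symmetry argument for the mean curvature is due to Delzant and Py \cite{DP}.
The estimate in Proposition~\ref{prop:qi} and the computation of the visual
distance follow \cite{FLX}. So does the use of branch points in
Proposition~\ref{prop:independent}, an idea credited there to Sawin.

\begin{thebibliography}{Tut2}

\bibitem[DSU]{DSU}
T.~Das, D.~Simmons and M.~Urba\'nski,
\emph{Geometry and dynamics in Gromov hyperbolic metric spaces},
Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

\bibitem[DF]{DF}
C.~Debin and F.~Fillastre,
\emph{Hyperbolic geometry of shapes of convex bodies},
Groups Geom. Dyn. 16 (2022); arXiv:1806.09524.

\bibitem[DP]{DP}
T.~Delzant and P.~Py,
\emph{K\"ahler groups, real hyperbolic spaces and the Cremona group},
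Compos. Math. 148 (2012); arXiv:1012.1585.

\bibitem[DS]{DS}
B.~Duchesne and C.-L.~Simon,
\emph{The variety of group actions on all algebraic real hyperbolic spaces},
arXiv:2603.03863.

\bibitem[FLX]{FLX}
F.~Fillastre, Y.~Long and D.~Xu,
\emph{An explicit exotic representation of a rank-one simple Lie group via
convex bodies}, arXiv:2512.12369.

\bibitem[Geh]{Geh}
Gy.~P.~Geh\'er,
\emph{Maps on real Hilbert spaces preserving the area of parallelograms and a
preserver problem on self-adjoint operators},
J. Math. Anal. Appl. 422 (2015).

\bibitem[Gro]{Gro}
H.~Groemer,
\emph{Geometric applications of Fourier series and spherical harmonics},
Cambridge University Press, 1996.

\bibitem[MP]{MP}
N.~Monod and P.~Py,
\emph{An exotic deformation of the hyperbolic space},
Amer. J. Math. 136 (2014); arXiv:1201.0606.

\bibitem[RS]{RS}
G.~E.~Ruiz Stolowicz,
\emph{Kernel method for M\"obius transformations and hyperbolic
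representations of groups}, arXiv:2607.14873.

\bibitem[Sch]{Sch}
R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, second edition,
Cambridge University Press, 2014.

\bibitem[Tut1]{Tut1}
E.~Tutaj,
\emph{A way from the isoperimetric inequality in the plane to a Hilbert
space}, arXiv:1409.3058.

\bibitem[Tut2]{Tut2}
E.~Tutaj,
\emph{Some particular norm in the Sobolev space $H^1[a,b]$},
arXiv:1801.10553.

\bibitem[Vit]{Vit}
R.~A.~Vitale,
\emph{$L_p$ metrics for compact, convex sets},
J. Approx. Theory 45 (1985).

\end{thebibliography}

\end{document}
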